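\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CN}{\mathbb{C}\mathrm{N}}
\newcommand{\snr}{\mathtt{snr}}
\newcommand{\SNR}{\mathtt{SNR}}
\newcommand{\csum}{c_\Sigma}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\diag}{diag}

\title{How Much Channel Knowledge Does\\ Interference Alignment Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interference alignment lets the sum-capacity of a wireless network grow linearly
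in the number of users, provided the transmitters know the channel. We find what
can be achieved when they are told only $B$ bits about the channel per timeslot.
The description of the channel and the code are both arbitrary.

In Sections 3 and 4, we show that a symmetric phase-fading network of $n$ users
has sum-capacity at most $14k\log(1+n\,\snr/k)$, where $k=\min\{n,\sqrt{1+B}\}$.
This holds for every $n$, every $B$ and every $\snr\geq1$. It is tight up to a
constant factor when the phases have a fixed finite alphabet, and up to a factor
$O(\sqrt{\log(n\,\snr)})$ when they are continuous.

In Section 5, we extend this square-root law, up to logarithmic factors, to
networks with attenuation and to Rayleigh fading.

In Section 6, we bound the delay of schemes that work by matching timeslots.
Their delay exponent must grow like the square of the sum-rate.
\end{abstract}

\section{Introduction}

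In an interference network, $n$ transmitter--receiver pairs share one medium.
Interference alignment \cite{CJ,NGJV} gives every pair about half of its
interference-free rate, however large $n$ is. Building on work of Jafar
\cite{Jafar}, Aldridge, Johnson, and Piechocki showed that this is optimal in
large random networks \cite[Theorem 4.3]{Thesis}.

\begin{theorem}\label{thm:old}
Consider a spatially separated IID network with power-law attenuation and fast
phase fading, where every node knows the channel exactly. Then the sum-capacity
divided by $n$ converges in probability to $\frac12\EE\log(1+2\SNR)$.
\end{theorem}

The hypothesis is expensive. To carry about $n$ bits of data in a timeslot, the
transmitters must first learn $n^2$ fading coefficients. Aldridge's thesis leaves
two questions about costs of this kind \cite[Chapter 7 and Section 5.1]{Thesis}.
\begin{enumerate}
  \item Could the same performance be had with much less channel knowledge?
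  \item How small can the delay be made at a given rate?
\end{enumerate}

The first question is harder than it looks, because the transmitters need not be
told the coefficients themselves. A central controller could inspect all the
coefficients over a very long block and announce any summary it likes: which
users should be active, which timeslots should be combined, or which lattices
should be used. Our main result says that no such summary does much better than
serving about $\sqrt B$ users at a time. (Definitions are in Section 2, and all
logarithms are to base $2$.)

\begin{theorem}\label{thm:main}
Consider the symmetric $n$-user Gaussian interference network with $\snr\geq1$
and phase fading of order $m$. Let $\csum(B)$ be its sum-capacity with $B\geq0$
bits of channel knowledge per timeslot. Write
\[ \phi(b) := k\log\Big(1+\frac{n\,\snr}{k}\Big), \qquad
   \text{where } k=\min\{n,\sqrt{1+b}\}, \]
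and $\ell:=\log\min\{m,9\sqrt{n\,\snr}\}$. Then
\[ \tfrac16\,\phi(B/\ell)\leq\csum(B)\leq14\,\phi(B). \]
\end{theorem}

The two bounds differ by a factor of at most $84\sqrt\ell$. So for each finite
$m$, the sum-capacity is determined up to a constant factor, uniformly in $n$,
$\snr$ and $B$.

In particular, the answer to Question 1 is no. At fixed $\snr$, linear growth
needs $B=\Omega(n^2)$. A fixed number of bits per user gives a sum-capacity of
only $O(\sqrt n\log n)$.

The converse is proved for arbitrary link strengths, so it also applies to
networks of nodes placed in space.

\begin{theorem}\label{thm:space}
Consider $n\geq2$ users in $[0,1]^d$, where the power gain over distance $\rho$
is $h(\rho_0^2+\rho^2)^{-\alpha/2}$, with $h>0$ and $\alpha\geq0$. The fading may
be phase fading or Rayleigh fading. There is a constant $C$, depending only on
$d$, $h$, $\alpha$ and $\rho_0$, such that the following hold.
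\begin{enumerate}
  \item If $\rho_0>0$, then for every placement of the nodes and every $B$,
  \[ \frac{k}{C\sqrt{\log n}}\leq\csum(B)\leq Ck(\log n)^{d+2}, \qquad
     \text{where } k=\min\{n,\sqrt{1+B}\}. \]
  \item If $\rho_0=0$ and the nodes are placed IID uniformly, then with
  probability tending to $1$ as $n\to\infty$, for every $B$,
  \[ \csum(B)\leq C\big(\sqrt n+(nB)^{1/3}\big)(\log n)^{d+5}. \]
\end{enumerate}
\end{theorem}

Part 2 concerns the standard dense network of \cite{Thesis}. It shows that the
linear growth in Theorem \ref{thm:old} needs $n^{2-o(1)}$ bits per timeslot there
too. In Section 6 we answer Question 2, up to a constant factor in the exponent,
for schemes that use the channel only to match timeslots.

The converse rests on the following idea. Take a random set of about $n/\sqrt B$
users. On average, the transmitters know only a bounded number of bits per
timeslot about the crosslinks inside this set. We show that one common receiver,
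whose channel is independent of the transmitters, can then imitate every receiver
in the set, apart from a few timeslots. It therefore learns nearly all that they
learn, and its capacity bounds their sum-rate.

Earlier work on channel knowledge mostly concerns a fixed number of users as
$\snr\to\infty$. Thukral and B\"olcskei \cite{TB} and Krishnamachari and Varanasi
\cite{KV} gave feedback rates that are sufficient for alignment. In the other
direction, the degrees of freedom collapse with no channel knowledge \cite{HJSV},
and Davoodi and Jafar \cite{DJ} showed that they also collapse with
finite-precision knowledge. Such converses allow an error of $o(\log\snr)$ per
user. For a large network at fixed $\snr$, the rate per user can tend to $0$, so
even a constant error per user is too much. Li and \"Ozg\"ur \cite{LO} bounded a
different resource, the channel diversity needed by linear schemes.

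\section{Model}

\subsection{Communication model}

In timeslot $t$, receiver $j$ observes
\[ Y_j[t]=\sum_{i=1}^n a_{ji}F_{ji}[t]X_i[t]+Z_j[t], \]
where the $Z_j[t]$ are IID $\CN(0,1)$. The amplitudes $a_{ji}\geq0$ are fixed and
known to all nodes. The network is \emph{symmetric} if $a_{ji}^2=\snr$ for all
$i$ and $j$. The fading coefficients $F_{ji}[t]$ are IID over $i$, $j$ and $t$.

\begin{definition}
For even $m$, we have \emph{phase fading of order $m$} if $F_{ji}[t]$ is uniform
on the $m$th roots of unity. Order $m=\infty$ means that $F_{ji}[t]$ is uniform
on the unit circle. We have \emph{Rayleigh fading} if $F_{ji}[t]\sim\CN(0,1)$.
\end{definition}

We work with phase fading until Subsection 5.2. For a set $S$ of users, we write
$\A_S=(a_{ji}:i,j\in S)$ and $\|\A_S\|^2=\sum_{i,j\in S}a_{ji}^2$.

\subsection{Channel knowledge model}

Write $F$ for the collection of all fading coefficients in a block of length $T$.

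\begin{definition}
A \emph{code with $B$ bits of channel knowledge per timeslot} consists of
\begin{enumerate}
  \item a discrete \emph{description} $U$, which is any function of $F$ with
  entropy $\HH(U)\leq BT$;
  \item for each transmitter $i$, an encoder taking $U$ and the message $M_i$ to
  a codeword $X_i$ with $\frac1T\sum_t|X_i[t]|^2\leq1$;
  \item for each receiver $j$, a decoder taking $Y_j$ and $F$ to an estimate of
  $M_j$.
\end{enumerate}
The messages are uniform, and independent of each other, the fading and the
noise. The \emph{sum-capacity} $\csum(B)$ is the supremum of the sum-rates that
such codes achieve with arbitrarily small error probability.
\end{definition}

This definition is generous, which makes the converse stronger. The description
may depend on future fading, the receivers know the channel exactly, and there is
no limit on the blocklength. Separate feedback to each transmitter, of total rate
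$B$, is a special case.

\section{Proof: achievability}

The direct part is ergodic interference alignment \cite{NGJV}, with quantised
phases, shared in time between small groups of users.

\begin{lemma}\label{lem:ach}
Suppose $a_{jj}^2\geq P_-$ and $a_{ji}^2\leq P_+$ for all $i$ and $j$, where
$P_+\geq1$. Let $k\leq n$ be a positive integer. If
$B\geq k^2\log\min\{m,9\sqrt{nP_+}\}$, then
\[ \csum(B)\geq\frac k3\log\Big(1+\frac{nP_-}{k}\Big). \]
\end{lemma}

\begin{proof}
Use a fixed schedule in which $k$ users are active at a time and each user is
active for a fraction $k/n$ of the time. Active users may then use power $n/k$.

Let $L$ be the least even integer with $L\geq2\pi\sqrt{nP_+}$, so that
$8\leq L\leq9\sqrt{nP_+}$. Cut the circle into $L$ equal half-open arcs. The
\emph{type} of a timeslot records the arc containing each of the $k^2$ active
coefficients, and $U$ lists the types. Each coefficient has at most $\min\{m,L\}$
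possible arcs, so $\HH(U)\leq BT$.

Call two types complementary if they have the same arcs on the crosslinks and
opposite arcs on the direct links. Complementary types are equally likely. By the
law of large numbers, with probability tending to $1$ all but $o(T)$ timeslots
can be put into complementary pairs.

Each transmitter uses a random Gaussian codebook, and sends the same symbol in
both timeslots of a pair. Each receiver subtracts its two outputs. The direct
fading coefficients differ by at least $2\cos(\pi/L)\geq\sqrt2$, and those on
each crosslink differ by at most $2\pi/L$. So the signal has power at least
$2nP_-/k$, the interference has power at most $(2\pi/L)^2nP_+\leq1$, and the
noise has power $2$. Treating the interference as noise, each active user
achieves rate
\[ \frac12\log\Big(1+\frac23\cdot\frac{nP_-}{k}\Big)
   \geq\frac13\log\Big(1+\frac{nP_-}{k}\Big). \qedhere \]
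\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Put $b=B/\ell$ and $k=\min\{n,\sqrt{1+b}\}$. If $b<4$ then $k<3$. Time division
needs no channel knowledge, and achieves $\log(1+n\,\snr)\geq\phi(b)/3$. If
$b\geq4$, then the integer $\min\{n,\lfloor\sqrt b\rfloor\}$ lies between $k/2$
and $k$. Lemma \ref{lem:ach} with this many active users gives at least
$\phi(b)/6$.
\end{proof}

\section{Proof: converse}

Fix a code, and write
\[ I_j:=\frac1T\,\I(M_j:Y_j\mid F). \]
By Fano's inequality, any bound on $\sum_jI_j$ that holds for all codes is a
bound on $\csum(B)$. Throughout this section the amplitudes $a_{ji}$ are
arbitrary.

\subsection{Two technical lemmas}

The first lemma shares the description out between the crosslinks. For $i\neq j$,
let $V_{ji}[t]:=F_{ji}[t]/F_{jj}[t]$, and let $V_{ji}$ be the sequence of these
over the block. The $V_{ji}[t]$ are IID, with the same distribution as the fading
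coefficients. We also put $V_{jj}[t]=1$.

\begin{lemma}\label{lem:share}
There are numbers $b_{ji}\geq0$, for $i\neq j$, with $\sum b_{ji}\leq B$, such
that for every set $\mathcal L$ of crosslinks,
\[ \I\big(U:(V_{ji})_{(j,i)\in\mathcal L}\big)
   \leq T\sum_{(j,i)\in\mathcal L}b_{ji}. \]
\end{lemma}

\begin{proof}
List the crosslink sequences in any order as $V_1,V_2,\dots$, and define
$Tb_l:=\I(U,V_1,\dots,V_{l-1}:V_l)$. Since the $V_l$ are independent, the chain
rule gives
\[ \I\big(U:(V_l)_{l\in\mathcal L}\big)
   =\sum_{l\in\mathcal L}\I\big(U,(V_{l'})_{l'\in\mathcal L,\,l'<l}:V_l\big)
   \leq T\sum_{l\in\mathcal L}b_l. \]
Equality holds when $\mathcal L$ contains every crosslink, so
$T\sum_lb_l\leq\HH(U)\leq BT$.
\end{proof}

For a set $S$ of users, we write $b(S)$ for the sum of $b_{ji}$ over distinct
$i,j\in S$.

The second lemma is the key step. One sample from a distribution $P$ can be
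passed off as a sample from $Q$, except with probability equal to their total
variation distance. That can be of order $\sqrt{\D(Q\,\|\,P)}$, which is too
large for our purposes. A choice between two samples removes the square root.

\begin{lemma}\label{lem:two}
Let $G_1$ and $G_2$ be independent samples from $P$. Using independent extra
randomness, we can construct a random variable $V$ with distribution $Q$ such
that
\[ \PP\big(V\notin\{G_1,G_2\}\big)\leq\D(Q\,\|\,P). \]
\end{lemma}

\begin{proof}
We may assume that $Q$ has a density $f$ with respect to $P$. Write $f-1=c+e$,
where $c$ is $f-1$ clipped to the interval $[-\frac12,\frac12]$. All expectations
below are under $P$, so $\EE c=-\EE e$.

Choose $G_1$ with probability $\frac12+c(G_1)$, and otherwise choose $G_2$. The
chosen sample has density $f^*=1+c-\EE c$, and so $f-f^*=e-\EE e$. Keep this
sample with probability $\min\{1,f/f^*\}$. Otherwise, replace it by a fresh
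sample with density proportional to $(f-f^*)_+$. The result $V$ has density $f$,
and a replacement is made with probability
\[ \tfrac12\EE|f-f^*|\leq\EE|e|=\EE\big(|f-1|-\tfrac12\big)_+. \]

The function $\psi(x):=x\log x-(x-1)\log\ee$ is convex and nonnegative, and
$\EE\psi(f)=\D(Q\,\|\,P)$. Its tangents at $x=2$ and $x=\frac12$ give
\[ \psi(x)\geq x-\log\ee\geq x-\tfrac32, \qquad
   \psi(x)\geq\tfrac12\log\ee-x\geq\tfrac12-x. \]
Hence $(|x-1|-\frac12)_+\leq\psi(x)$, and the lemma follows.
\end{proof}

\subsection{A common receiver}

Let $g(x,y):=x\log(1+y/x)$ for $x>0$ and $y\geq0$, and let $g(0,y):=0$. This
function is increasing in each argument, jointly concave, and homogeneous of
degree one. In particular it is superadditive.

\begin{lemma}\label{lem:common}
For every set $S$ of users,
\[ \sum_{j\in S}I_j\leq2\log\det\big(\Id+\A_S\A_S^\top\big)
   +g\big(b(S),\|\A_S\|^2\big). \]
\end{lemma}

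Note that the matrix $\A_S$ contains no phases. In a symmetric network it has
rank one.

\begin{proof}
\emph{Step 1: removing the other users.} Fix $j\in S$. Revealing the messages of
the users outside $S$ can only increase $I_j$. Receiver $j$ can then subtract
their signals and divide by $F_{jj}[t]$. This leaves the channel
\begin{equation}\label{eq:reduced}
  \sum_{i\in S}a_{ji}V_{ji}[t]X_i[t]+\text{noise}, \qquad t=1,\dots,T,
\end{equation}
with IID $\CN(0,1)$ noise. Write $V_j=(V_{ji}:i\in S\setminus\{j\})$. Let
$J_j(u,v)$ be the mutual information between $M_j$ and the output of
\eqref{eq:reduced}, when the encoders are given the description $u$ and the
coefficients are fixed at $v$. Then
\begin{equation}\label{eq:J}
  TI_j\leq\EE J_j(U,V_j).
\end{equation}
The right-hand side depends only on the joint distribution of $U$ and $V_j$. We
are therefore free to generate this pair in a different way.

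\emph{Step 2: the common receiver.} Draw $U$ from its marginal distribution, and
form the codewords from $U$ and the messages as usual. Independently, draw
vectors $G_1[t]$ and $G_2[t]$, indexed by $S$, whose entries are IID fading
coefficients. The common receiver observes the vectors
\[ W_c[t]=\A_S\diag(G_c[t])X_S[t]+N_c[t], \qquad c=1,2, \]
where the noise entries are IID $\CN(0,1)$.

Given $U$ and $G$, the symbols $X_i[t]$ of different users are independent. Their
variances $\sigma_i^2[t]$ depend only on $U$, and satisfy
$\frac1T\sum_t\sigma_i^2[t]\leq1$. So $W_c[t]$ has conditional covariance
$\Id+\A_S\diag(\sigma^2[t])\A_S^\top$. We now use the independence of the
messages, the Gaussian maximum entropy bound, and the concavity and monotonicity
of $\log\det$. These give
\begin{equation}\label{eq:W}
  \sum_{j\in S}\I(M_j:W\mid U,G)\leq\I(M_S:W\mid U,G)
  \leq2T\log\det\big(\Id+\A_S\A_S^\top\big).
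\end{equation}

\emph{Step 3: imitating receiver $j$.} We generate $V_j[1],\dots,V_j[T]$ in
order. Let $P$ be the unconditional distribution of $V_j[t]$. Let $Q_t$ be its
conditional distribution in the original network, given $U$ and the values
generated so far. The two vectors
\[ \big(G_{c,i}[t]/G_{c,j}[t]:i\in S\setminus\{j\}\big), \qquad c=1,2, \]
are independent samples from $P$, and are independent of $U$ and the past. Apply
Lemma \ref{lem:two} to them to produce $V_j[t]$ with distribution $Q_t$. Then
$(U,V_j)$ has the correct joint distribution.

Call $t$ \emph{exceptional} if $V_j[t]$ equals neither of the two vectors, and
let $E_j$ be the set of exceptional timeslots. By the chain rule and Lemma
\ref{lem:share},
\begin{equation}\label{eq:E}
  \EE|E_j|\leq\sum_{t=1}^T\EE\,\D(Q_t\,\|\,P)=\I(U:V_j)
  \leq T\sum_{i\in S\setminus\{j\}}b_{ji}.
\end{equation}

If $t$ is not exceptional, let $c$ be the first index whose vector equals
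$V_j[t]$, and put $\hat Y_j[t]=W_{c,j}[t]/G_{c,j}[t]$. If $t$ is exceptional,
define $\hat Y_j[t]$ by \eqref{eq:reduced}, with fresh noise.

Let $\Omega=(U,G,V_j)$. This is independent of the messages and of all the noise.
Given $\Omega$, the sequence $\hat Y_j$ is exactly an output of the channel
\eqref{eq:reduced}, and outside $E_j$ it is a function of $W$. Hence
\begin{align}
  \EE J_j(U,V_j)&=\I(M_j:\hat Y_j\mid\Omega)\notag\\
  &\leq\I(M_j:W\mid\Omega)
     +\I\big(M_j:(\hat Y_j[t])_{t\in E_j}\mid W,\Omega\big)\notag\\
  &\leq\I(M_j:W\mid U,G)+\EE\sum_{t\in E_j}\log\big(1+\pi_j[t]\big),
     \label{eq:split}
\end{align}
where $\pi_j[t]:=\sum_{i\in S}a_{ji}^2\sigma_i^2[t]$. For the first term in
\eqref{eq:split}, we used that $V_j$ is independent of $(M_j,W)$ given $(U,G)$.
For the second, we used the maximum entropy bound again.

\emph{Step 4: adding up.} We have
$\mathbf 1[t\in E_j]\log(1+\pi_j[t])=g(\mathbf 1[t\in E_j],\pi_j[t])$. By
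superadditivity, Jensen's inequality, \eqref{eq:E} and the power constraint,
\begin{align*}
  \sum_{j\in S}\EE\sum_{t\in E_j}\log\big(1+\pi_j[t]\big)
  &\leq g\Big(\sum_{j\in S}\EE|E_j|,\ \sum_{j\in S}\sum_{t=1}^T\EE\pi_j[t]\Big)\\
  &\leq T\,g\big(b(S),\|\A_S\|^2\big).
\end{align*}
The observation $W$ is the same for every $j$. So summing \eqref{eq:J} and
\eqref{eq:split} over $j\in S$, and applying \eqref{eq:W}, gives the result.
\end{proof}

\subsection{Completing the proof}

It remains to choose $S$. We take it at random, and just small enough that $b(S)$
has bounded mean.

\begin{lemma}\label{lem:group}
Let $\mathcal G$ be a set of $N$ users, with $a_{ji}^2\leq P_+$ for all
$i,j\in\mathcal G$. Let $b\geq b(\mathcal G)$, and put $k=\min\{N,\sqrt{1+b}\}$
and $s=\lceil N/k\rceil$. Suppose that $\log\det(\Id+\A_S\A_S^\top)\leq\Lambda$
for all $S\subseteq\mathcal G$ of size $s$. Then
\[ \sum_{j\in\mathcal G}I_j
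   \leq k\Big(2\Lambda+4\log\big(1+\tfrac14s^2P_+\big)\Big). \]
\end{lemma}

\begin{proof}
Choose $S\subseteq\mathcal G$ of size $s$ uniformly at random. If $k=N$, then
$s=1$ and $b(S)=0$. Otherwise $k^2=1+b$ and $s\leq2N/k$, so
\[ \EE\,b(S)=\frac{s(s-1)}{N(N-1)}\,b(\mathcal G)\leq\frac{s^2}{N^2}\,b\leq4. \]
Averaging Lemma \ref{lem:common} over $S$, and using the concavity of $g$,
\[ \frac sN\sum_{j\in\mathcal G}I_j\leq2\Lambda+g(4,s^2P_+). \]
Since $N/s\leq k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Apply Lemma \ref{lem:group} to the whole network, with $b=B$ and $P_+=\snr$.
Every entry of $\A_S$ equals $\sqrt{\snr}$, so we may take
$\Lambda=\log(1+s^2\snr)$. Put $x=n\,\snr/k\geq1$. As $\snr\geq1$, we have
$s^2\snr\leq4x^2$. Therefore
\[ \sum_{j=1}^nI_j\leq k\big(2\log(1+4x^2)+4\log(1+x^2)\big)\leq14k\log(1+x), \]
because $1+4x^2\leq(1+x)^3$ and $1+x^2\leq(1+x)^2$.
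\end{proof}

\section{Physical models}

In this section we prove Theorem \ref{thm:space}. Transmitter $i$ is at
$\mathbf T_i$ and receiver $j$ is at $\mathbf R_j$. We write
$\rho_{ji}=\|\mathbf R_j-\mathbf T_i\|$ and $z_{ji}=\rho_0^2+\rho_{ji}^2$, so
that $a_{ji}=\sqrt h\,z_{ji}^{-\alpha/4}$. Implied constants may depend on $d$,
$h$, $\alpha$ and $\rho_0$.

\subsection{Attenuation}

The matrix $\A_S$ no longer has rank one, but it is very close to a matrix of low
rank.

\begin{lemma}\label{lem:rank}
Fix $\kappa\geq1$. Suppose there is a $z\geq n^{-4}$ with
$z/\kappa\leq z_{ji}\leq z$ for all $i,j\in S$. Then
\[ \log\det\big(\Id+\A_S\A_S^\top\big)=O\big((\log n)^{d+1}\big), \]
where the constant may also depend on $\kappa$.
\end{lemma}

\begin{proof}
Write $a_{ji}=\sqrt h\,z^{-\alpha/4}(1-w)^{-\alpha/4}$, where $w=1-z_{ji}/z$ lies
in $[0,1-1/\kappa]$. The Taylor series of $(1-w)^{-\alpha/4}$ converges
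geometrically on this interval, and the factor in front is $n^{O(1)}$. So
truncating at some degree $K=O(\log n)$ changes each entry by at most $n^{-2}$.

The truncated entry is a polynomial of degree at most $2K$ in the coordinates of
$\mathbf R_j$, with coefficients depending only on $i$. So the truncated matrix
has rank at most $r=(2K+1)^d$, and it differs from $\A_S$ by at most $1/n$ in
operator norm. Thus all but $r$ singular values of $\A_S$ are at most $1/n$, and
\[ \log\det\big(\Id+\A_S\A_S^\top\big)
   \leq r\log\big(1+\|\A_S\|^2\big)+n\log(1+n^{-2})
   =O\big((\log n)^{d+1}\big). \qedhere \]
\end{proof}

Together with Lemma \ref{lem:group}, this shows that any set $\mathcal G$
satisfying the hypothesis of Lemma \ref{lem:rank} has
\begin{equation}\label{eq:group}
  \sum_{j\in\mathcal G}I_j
  =O\big((\log n)^{d+1}\big)\min\big\{|\mathcal G|,\sqrt{1+b(\mathcal G)}\big\}.
\end{equation}

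\begin{proof}[Proof of Theorem \ref{thm:space} for phase fading]
\emph{Part 1.} Every $z_{ji}$ lies in $[\rho_0^2,\rho_0^2+d]$. So
\eqref{eq:group} applies to the whole network, which gives the upper bound. For
the lower bound, $P_-$ and $P_+$ in Lemma \ref{lem:ach} can be taken to be
constants. We can therefore serve $\min\{n,\lfloor c\sqrt{B/\log n}\rfloor\}$
users at a constant rate each, for some constant $c>0$. If this number is zero,
we serve a single user with no channel knowledge.

\emph{Part 2.} Say that user $j$ has \emph{level} $l\geq0$ if
$\frac12<\rho_{jj}/(\sqrt d\,2^{-l})\leq1$. The probability that some direct link
is shorter than $n^{-2}$ is $O(1/n)$. So we may assume that there is no such
link, and that only the first $O(\log n)$ levels occur. Put $x=2^{ld}$. The
expected number of users of level $l$ is $O(n/x)$. By Markov's inequality, with
probability tending to $1$, every level has at most $(n/x)(\log n)^2$ users.

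Cut $[0,1]^d$ into $8^dx$ cubes of side $2^{-l}/8$, and group the users of level
$l$ by the cube containing their transmitter. For $i$ and $j$ in the same group,
$\rho_{ji}$ is within $\sqrt d\,2^{-l}/8$ of $\rho_{jj}$. Hence
$\frac38\leq\rho_{ji}/(\sqrt d\,2^{-l})\leq\frac98$, and each group satisfies the
hypothesis of Lemma \ref{lem:rank} with $\kappa=9$.

The groups are disjoint, so their values of $b(\mathcal G)$ sum to at most $B$.
By \eqref{eq:group} and the Cauchy--Schwarz inequality, level $l$ contributes at
most
\[ O\big((\log n)^{d+3}\big)\min\Big\{\frac nx,\ x+\sqrt{xB}\Big\}. \]
Now $\min\{n/x,x\}\leq\sqrt n$ and $\min\{n/x,\sqrt{xB}\}\leq(nB)^{1/3}$. Summing
over the levels gives the result, with $(\log n)^{d+4}$ as the logarithmic
factor.
\end{proof}

\subsection{Rayleigh fading}

With Rayleigh fading, we cannot remove the direct coefficient by a rotation.
Instead, the common receiver matches it exactly by combining several
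observations. This costs one more factor of $\log n$.

\begin{proof}[Proof of Theorem \ref{thm:space} for Rayleigh fading]
\emph{Converse part.} Adjoin all the direct coefficients to $U$, and put
$V_{ji}=F_{ji}$ for all $i$ and $j$. The direct coefficients are independent of
the crosslinks. So the enlarged $U$ still has mutual information at most $BT$
with the crosslinks, and Lemma \ref{lem:share} holds. Step 1 of Lemma
\ref{lem:common} holds without dividing by $F_{jj}[t]$.

Put $K=\lceil\log n\rceil+1$. In Step 2, replace each of the two observations
$W_c[t]$ by $K$ observations with independent Rayleigh coefficients and
independent noise. By Jensen's inequality, \eqref{eq:W} holds with $2K$ in place
of $2$.

For Step 3, fix $c$ and $t$, and let $\mathbf g_i\in\mathbb C^K$ be the vector of
coefficients of user $i$ in these $K$ observations. If
$\|\mathbf g_j\|\geq|F_{jj}[t]|$, choose a unit vector $\mathbf e$ with
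$\mathbf e^*\mathbf g_j=F_{jj}[t]$, depending only on $\mathbf g_j$ and
$F_{jj}[t]$. This is possible because $K\geq2$. Otherwise, take a fixed unit
vector $\mathbf e$ and declare $t$ exceptional. This second case has probability
$\EE\exp(-\|\mathbf g_j\|^2)=2^{-K}$.

In either case, the numbers $\mathbf e^*\mathbf g_i$ for $i\neq j$ are IID
$\CN(0,1)$, and are independent of $U$ and the past. They form the $c$th sample
for Lemma \ref{lem:two}. In a timeslot that is not exceptional, applying
$\mathbf e^*$ to the $j$th entries of the $K$ chosen observations gives an output
of \eqref{eq:reduced}. Summed over $j\in S$, the expected number of extra
exceptional timeslots is at most $2|S|2^{-K}T\leq T$.

Finally, an exceptional timeslot contributes at most
\[ \log\Big(1+\sum_{i\in S}a_{ji}^2|V_{ji}[t]|^2\sigma_i^2[t]\Big)
   \leq\log\big(1+\pi_j[t]\big)+\log\Big(1+\sum_{i\in S}|V_{ji}[t]|^2\Big). \]
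So Step 4 gives
\[ \sum_{j\in S}I_j\leq2K\log\det\big(\Id+\A_S\A_S^\top\big)
   +g\big(b(S)+1,\|\A_S\|^2\big)+g\big(b(S)+1,|S|^2\big). \]
Averaging over $S$ as in Lemma \ref{lem:group} gives \eqref{eq:group} with
exponent $d+2$. The rest of the proof is unchanged.

\emph{Direct part.} In the proof of Lemma \ref{lem:ach}, replace the arcs by a
grid on the square $[-n,n]^2\subset\mathbb C$, symmetric under negation, with
cells of diameter at most $(nP_+)^{-1/2}\leq1$. This needs $O(\log n)$ bits per
coefficient. Discard any timeslot in which an active coefficient falls outside
the square. Interference and noise again have total power at most $3$. With
probability at least $\ee^{-1}-n^2\ee^{-n^2}>\frac14$, a timeslot is kept and has
$|F_{jj}[t]|\geq1$. The two direct coefficients in its pair then differ by at
least $1$. So each active user achieves a constant rate.
\end{proof}

\section{Delay}

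We now turn to Question 2. Ergodic interference alignment and its low-delay
variants \cite[Chapter 5]{Thesis} use the channel to decide which timeslots
belong together. A short delay leaves few choices, so the decision carries little
information.

\begin{definition}
A \emph{matching scheme} is a code whose description $U$ lists, for each timeslot
$t$,
\begin{enumerate}
  \item whether or not the timeslot is used;
  \item a \emph{lag} $L[t]\in\{0,1,2,\dots\}$, pointing back to the timeslot with
  which $t$ is matched;
  \item in the finite field case, $w$ beamforming weights from $\F_q$.
\end{enumerate}
These may be any functions of the channel, and the encoders and decoders are
arbitrary. The \emph{delay} is $D:=\frac1T\sum_t\EE L[t]$.
\end{definition}

The NGJV and JAP schemes of \cite{Thesis} have this form with $w=0$, and the
JAP-B schemes use one weight per active user. A nonnegative integer random
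variable with mean $\mu$ has entropy at most $\log(\ee(\mu+1))$. So a matching
scheme is a code with
\begin{equation}\label{eq:lag}
  B=\log\big(2\ee(D+1)\big)+w\log q,
\end{equation}
where the last term is absent in the Gaussian case.

For the symmetric Gaussian network at fixed $\snr$, Theorem \ref{thm:main} now
shows that a matching scheme with delay polynomial in $n$ has sum-rate
$O((\log n)^{3/2})$. Linear growth needs delay $2^{\Omega(n^2)}$.

Question 2 was posed for the finite field network, where
$Y_j[t]=\sum_iF_{ji}[t]X_i[t]$ in $\F_q$ and the coefficients are IID uniform on
$\F_q\setminus\{0\}$. (We omit the noise, which can only reduce the rates.)
Consider a family of schemes with $n$ and $w$ fixed and $q\to\infty$. Suppose its
sum-rate is $(\beta+o(1))\log q$. Its \emph{delay exponent} is
$\liminf\log D/\log q$.

\begin{theorem}\label{thm:delay}
For $2\leq\beta\leq n$, every such family of matching schemes has delay exponent
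at least $\frac49\beta^2-w$. If $2\beta$ is an integer no larger than $n$, then
there is such a family with $w=0$ and delay exponent at most $4\beta^2$.
\end{theorem}

For comparison, the child schemes in \cite[Theorem 5.9]{Thesis} have delay
exponent $(2\beta-1)(2\beta-2)$ and use at most $2\beta$ weights. So their
quadratic growth cannot be avoided by any matching scheme with $w=o(\beta^2)$.

To get the factor $\log q$ in the bound on $\log D$, we use a finite field form
of the aligned image set argument of Davoodi and Jafar \cite{DJ}. For arrays $A$
and $X$ indexed by users and timeslots, write $A\cdot X$ for the sequence
$(\sum_iA_i[t]X_i[t])_{t\leq T}$.

\begin{lemma}\label{lem:hash}
Let $A$, $C$ and $X$ be random arrays over $\F_q$, with $X$ independent of
$(A,C)$ given $U$. Suppose the entries of $C$ are IID uniform on
$\F_q\setminus\{0\}$. Then
\[ \HH(A\cdot X\mid A,U)\leq\HH(C\cdot X\mid C,U)+T+\I(C:U,A). \]
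\end{lemma}

\begin{proof}
Let $p_{u,a}$ be the mass function of $a\cdot X$ given $U=u$. The difference of
the two entropies is $\EE\log R$, where
$R:=p_{U,C}(C\cdot X)/p_{U,A}(A\cdot X)$.

Suppose first that $C$ is independent of $(U,A,X)$, and fix $U=u$ and $A=a$. If
$x$ and $x'$ differ in a timeslot, then $C\cdot x$ and $C\cdot x'$ agree there
with probability at most $1/(q-1)$. They differ in at least
$\Delta(a\cdot x,a\cdot x')$ timeslots, where $\Delta$ is Hamming distance. So
\[ \EE\,p_{u,C}(C\cdot x)\leq\sum_{y'}p_{u,a}(y')(q-1)^{-\Delta(a\cdot x,y')}. \]
Dividing by $p_{u,a}(a\cdot x)$ and averaging over $x$ gives
\[ \EE R\leq\sum_{y'}p_{u,a}(y')\sum_y(q-1)^{-\Delta(y,y')}=2^T. \]

In general, the relative entropy from the true joint distribution to the one with
$C$ independent is $\I(C:U,A,X)=\I(C:U,A)$. The variational inequality
$\EE_Q\log R\leq\log\EE_PR+\D(Q\,\|\,P)$ completes the proof.
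\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}]
\emph{Converse part.} Take the numbers $b_{ji}$ from Lemma \ref{lem:share}, with
$V_{ji}=F_{ji}$. Let $G$ be an array of IID uniform nonzero entries, independent
of everything else. For a set $S$ of users, put
\[ \eta(S):=\frac1T\,\HH(G_S\cdot X_S\mid G,U), \]
so that $0\leq\eta(S)\leq\log q$.

Let $j\notin S$ and $S'=S\cup\{j\}$. Revealing the messages outside $S'$ gives
\[ TI_j\leq\HH(F_{j,S'}\cdot X_{S'}\mid F)-\HH(F_{j,S}\cdot X_S\mid F), \]
where $F_{j,S}=(F_{ji}:i\in S)$. Apply Lemma \ref{lem:hash} to the first term
with $(A,C)=(F_{j,S'},G_{S'})$, and to the second with $(A,C)=(G_S,F_{j,S})$.
This gives
\[ I_j\leq\eta(S')-\eta(S)+2+\sum_{i\in S}b_{ji}. \]

Now put the users in a uniformly random order. Apply this bound to each of the
first $s$ users, with $S$ the set of users before it. The terms $\eta$ telescope,
and taking expectations leaves
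\[ \frac sn\sum_{j=1}^nI_j\leq\log q+2s+\frac{s(s-1)}{2n(n-1)}B
   \leq\log q+2s+\frac{s^2}{2n^2}B. \]
Choose $s=\lceil2n/\beta\rceil\leq n$, so that $y:=s\beta/n$ lies in $[2,3]$. As
$q\to\infty$,
\[ \frac{B}{\log q}\geq\frac{2(y-1)}{y^2}\beta^2-o(1)\geq\frac49\beta^2-o(1). \]
The bound on the delay exponent follows from \eqref{eq:lag}.

\emph{Direct part.} Let $q$ be odd, and let $k=2\beta$ users be active. Pair
timeslots that have equal crosslink coefficients and opposite direct
coefficients, within windows of length $\lceil(q-1)^{k^2}\log q\rceil$. The
number of times a given channel matrix occurs in a window has mean about $\log q$
and standard deviation $O(\sqrt{\log q})$. So the expected fraction of unpaired
timeslots tends to $0$. Each pair delivers one symbol to every active user. The
sum-rate is thus $(\beta+o(1))\log q$, and the delay exponent is at most $k^2$.
\end{proof}

\section{Conclusion}

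In answer to Question 1, the sum-capacity of a symmetric network grows, up to
logarithms, like the square root of the amount of channel knowledge. The same
holds under smooth bounded attenuation. Each extra bit of throughput therefore
costs more channel knowledge than the last, whatever code is used. Time-shared
ergodic interference alignment already comes within logarithmic factors of the
best tradeoff.

In answer to Question 2, matching schemes need a delay exponent quadratic in the
sum-rate.

Three things remain open.
\begin{itemize}
  \item For continuous phases, the bounds in Theorem \ref{thm:main} differ by a
  factor of order $\sqrt{\log(n\,\snr)}$. We expect the lower bound to be of the
  right order.
  \item Part 2 of Theorem \ref{thm:space} is only an upper bound. We do not claim
  that it is tight for intermediate values of $B$.
  \item Theorem \ref{thm:delay} does not cover codes of short blocklength whose
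  codewords depend on the channel in an arbitrary way.
\end{itemize}

\section*{Notes}

The network models and both questions come from Aldridge's thesis \cite{Thesis},
whose Chapters 4 and 5 are joint work with Johnson and Piechocki.

No novelty is claimed for the direct parts. Ergodic interference alignment,
including its quantised form, is due to Nazer, Gastpar, Jafar, and Vishwanath
\cite{NGJV}. Sharing it in time between small groups is the child scheme
construction of \cite[Section 5.4]{Thesis}.

Coupling the receivers as one pleases and then letting them cooperate goes back
to Sato \cite{Sato}, and converses with no channel knowledge rely on receivers
being statistically equivalent \cite{HJSV}. Lemma \ref{lem:common} extends these
arguments to partial knowledge. Lemma \ref{lem:two} is related to the rejection
sampling of Harsha, Jain, McAllester, and Radhakrishnan \cite{HJMR}, who select
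from an unlimited stream of samples. Lemma \ref{lem:share} is a standard
consequence of the chain rule.

The low-rank expansion in Lemma \ref{lem:rank} is of the kind used in the fast
multipole method \cite{GR}. Lemma \ref{lem:hash} adapts the argument of Davoodi
and Jafar \cite{DJ}. The basic facts of information theory used here are in the
textbook of Cover and Thomas \cite{CT}.

\end{document}
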